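\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\dead}{\mathit{dead}}
\newcommand{\LRW}{\mbox{$L$-\textsc{reset-word}}}
\newcommand{\Cerny}{\v{C}ern\'y}

\title{The Complexity of Finding Reset Words\\ under Regular Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed regular language~$L$, we consider the problem of deciding whether a
deterministic finite automaton has a reset word in~$L$. We prove that, for
every~$L$, this problem is in NL, NP-complete or PSPACE-complete. This settles a
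question of Fernau, Gusev, Hoffmann, Holzer, Volkov and Wolf, which had been
answered only for special classes of languages. The case that applies is
decidable, and it depends only on the factors that occur a bounded number of
times in the words of~$L$. The same criterion governs the worst-case length of a
shortest reset word in~$L$: for automata with $n$~states, this length is
$O(n^3)$, $2^{\Theta(\sqrt{n\log n})}$ and $2^{\Theta(n)}$, respectively.
\end{abstract}

\section{Introduction}

A \emph{reset word} for a deterministic finite automaton is a word that takes all
states to one and the same state, and an automaton with such a word is called
\emph{synchronising}. Whether a reset word exists can be tested in polynomial
time by looking at pairs of states~\cite{Cerny64}. This test relies on the
freedom to concatenate arbitrary words. If only the words of a prescribed
language~$L$ may be applied, this freedom is lost, and the problem can become
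intractable.

Restrictions of this kind arise when a device accepts some commands only in a
special mode, or when a supervisor forbids certain sequences of events;
see~\cite{HoffmannSparse}. They have also been used~\cite{Gusev12} in work on the
\Cerny{} Conjecture, according to which $(n-1)^2$ letters suffice to reset any
synchronising automaton with $n$~states; see~\cite{Szykula26} for a survey.

The complexity of the constrained problem was first studied by Fernau, Gusev,
Hoffmann, Holzer, Volkov and Wolf~\cite{Fernau19}. They showed that it is in
PSPACE for every regular~$L$, that it is NP-complete for $L=ab^*a$, and that it
is PSPACE-complete for $L=a\{b,c\}^*$. They classified the constraints given by
partial automata with two states and at most three letters, and they asked which
other complexities can occur. Hoffmann extended the classification to commutative
languages~\cite{HoffmannComm}, to letter-bounded languages and certain codings of
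them~\cite{HoffmannSparse}, and to constraint automata with two states over any
alphabet or three states over two letters~\cite{HoffmannIdeal}. He also proved
membership in NP for all regular languages of polynomial
growth~\cite{HoffmannNP,HoffmannSparse}. To our knowledge, the classification has
remained open even for this last class.

In this paper, we classify all regular constraints. Call a word \emph{transient}
if it occurs as a factor in~$L$, but the number of its disjoint occurrences in a
word of~$L$ is bounded. If the set of transient words has exponential growth,
then the problem is PSPACE-complete. If this set has polynomial growth and
contains infinitely many words none of which is a factor of another, then the
problem is NP-complete. In all remaining cases, the problem is in~NL. Hence no
regular constraint yields an NP-intermediate problem or a problem strictly
between NP and PSPACE.

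Our reductions resemble a construction of Olschewski and
Ummels~\cite{OlschewskiUmmels10}, who studied the complexity of \emph{shortest}
reset words. As in Eppstein's reduction~\cite{Eppstein90}, they let many gadgets
read the same word, and a gadget falls into a sink when it is satisfied. In their
proof that computing the shortest length is hard for
$\mathrm{FP}^{\mathrm{NP}[\log]}$, a special letter restarts all gadgets, and a
long delay ensures that a short reset word can afford only one run. Thus the same
run has to serve all gadgets. In our setting, the constraint plays the role of the
length bound. Since an arbitrary language offers no special letter, we construct
a word that restarts the gadgets, and we choose it so that no word of~$L$
contains two complete runs. The restart word also takes care of the auxiliary
states needed for decoding, which were the obstacle pointed out
in~\cite{HoffmannSparse}.

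Finally, we turn to computing a reset word in~$L$. For the constraints that give
a problem in NL, a word of cubic length can be found in polynomial time. For all
other constraints, shortest reset words in~$L$ can have superpolynomial length,
and we determine this length up to a constant factor in the exponent.

\section{Preliminaries}

A \emph{DFA} is a triple $\A=\langle Q,\Sigma,\delta\rangle$ with a finite state
set~$Q$, a finite alphabet~$\Sigma$ and a total function
$\delta\colon Q\times\Sigma\to Q$. We write $q\cdot w$ for the state reached
from~$q$ by the word~$w$, and we extend this notation to sets of states. Thus
$w$~is a reset word if $|Q\cdot w|=1$. A \emph{sink} is a state that is fixed by
all letters. Completeness always refers to logarithmic-space many-one reductions.

A word~$w$ is a \emph{factor} of~$t$ if $t=\alpha w\omega$ for some words
$\alpha,\omega$. The set of all factors of words in a language~$K$ is denoted by
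$\Fac(K)$. An \emph{antichain} is a set of words none of which is a factor of
another. Any word that has a reset word as a factor is a reset word. Hence
$\A$~has a reset word in~$K$ if and only if it has one in $\Fac(K)$
(cf.~\cite{Fernau19}).

We use the following well-known dichotomy; see~\cite{SYZS92}.

\begin{fact}\label{fact:growth}
Every regular language~$K$ satisfies exactly one of the following conditions. One
can decide which one and compute the words involved.
\begin{enumerate}
\item $K$ is a finite union of \emph{terms} $u_0x_1^*u_1\cdots x_k^*u_k$ with
$k\geq0$ and nonempty words~$x_i$. We then say that $K$ has \emph{polynomial
growth}.
\item $K$ contains a set $u\{x,y\}^*v$ with $x\neq y$ and $|x|=|y|$. We then say
that $K$ has \emph{exponential growth}.
\end{enumerate}
\end{fact}

Indeed, take a partial deterministic automaton for~$K$ that is \emph{trim}, i.e.\
all its states lie on accepting paths. If some state has two closed paths whose
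labels $x_0,y_0$ begin with different letters, then 2.\ holds with $x=x_0y_0$ and
$y=y_0x_0$. Otherwise, each strongly connected component is a single cycle or a
single state without a loop, and 1.\ holds.

For the rest of the paper, we fix a nonempty regular language
$L\subseteq\Sigma^*$ and a trim partial deterministic automaton~$\B$ for~$L$ with
$\kappa$~states. A word $w\in\Fac(L)$ is \emph{recurrent} if, for every~$m$, some
word of~$L$ contains $m$ pairwise disjoint occurrences of~$w$. Otherwise, $w$~is
\emph{transient}. The empty word counts as recurrent, and we denote the set of
transient words by~$T$. For each strongly connected component~$C$ of~$\B$, fix a
state $q_C\in C$, and let $X_C$ be the set of labels of the closed paths
at~$q_C$. This set contains the empty word and is closed under concatenation.

\begin{lemma}\label{lem:transient}
The set of recurrent words is $\bigcup_C\Fac(X_C)$. In particular, $T$~is regular
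and can be computed from~$\B$. No word of~$L$ contains $\kappa$ pairwise disjoint
occurrences of transient words.
\end{lemma}

\begin{proof}
A closed path can be repeated at will within an accepting path, so all words in
$\Fac(X_C)$ are recurrent. On the other hand, an accepting path passes from one
component to another at most $\kappa-1$ times. Among any $\kappa$ disjoint
factors of a word in~$L$, one is therefore read inside a single component~$C$,
and this factor belongs to $\Fac(X_C)$. This proves the converse inclusion as
well as the last claim.
\end{proof}

\section{Decision Problems}

The language~$L$ is not part of the input of the following problem, which is
called $L$-\textsc{Constr-Sync} in~\cite{Fernau19}.

\begin{quote}
\LRW: Given a DFA~$\A$ over~$\Sigma$, decide whether some word of~$L$ is a reset
word for~$\A$.
\end{quote}

We say that $L$ is of \emph{type~I} if $T$ contains no infinite antichain, of
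\emph{type~II} if $T$ has polynomial growth and contains an infinite antichain,
and of \emph{type~III} if $T$ has exponential growth.

\begin{theorem}\label{thm:main}
The language~$L$ is of exactly one type, which can be computed from~$\B$.
\begin{enumerate}
\item If $L$ is of type~I, then \LRW{} is in NL. It is NL-complete if $L$ has
exponential growth, and it is in \textsc{Logspace} otherwise.
\item If $L$ is of type~II, then \LRW{} is NP-complete.
\item If $L$ is of type~III, then \LRW{} is PSPACE-complete.
\end{enumerate}
All lower bounds hold even for input automata with a sink.
\end{theorem}

For example, $a^*b^*$ is of type~I, since $T=a^+b^+$. The language $ab^*a$ is of
type~II, and $a\{b,c\}^*a$ is of type~III. The union
\[a\{b,c\}^*a\;\cup\;(ab^*c\{b,c\}^*)^*\]
has $T=ab^*a$. It therefore gives an NP-complete problem, although its first part
alone gives a PSPACE-complete problem and its second part alone a problem in~NL.

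We first translate the three types into explicit patterns. Related descriptions
of languages without infinite antichains are known from the theory of
well-quasi-orders~\cite{ALM17,LLS25}; we give a direct proof of what we need.

\begin{lemma}\label{lem:structure}
If $T$ has polynomial growth, then one can compute one of the following.
\begin{enumerate}
\item[(a)] Words $u,x,v$ with $x\neq\epsilon$ and $ux^*v\subseteq T$ such that
$u$~is not a suffix of a power of~$x$ and $v$~is not a prefix of a power of~$x$.
\item[(b)] A finite set~$Z$ of triples of words $(x,z,y)$ with
$x^*zy^*\subseteq\Fac(L)$ such that every word of~$T$ has the form $pzq$, where
$(x,z,y)\in Z$, $p$~is a suffix of a power of~$x$, and $q$~is a prefix of a power
of~$y$.
\end{enumerate}
In case~(b), $T$ contains no infinite antichain.
\end{lemma}

\begin{proof}
Write $T$ as a finite union of terms, and consider one term
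$u_0x_1^*u_1\cdots x_k^*u_k$. For $1\leq i\leq k$, write it as $U_ix_i^*V_i$,
where $U_i=u_0x_1^*\cdots u_{i-1}$ and $V_i=u_ix_{i+1}^*\cdots u_k$. Call the
index~$i$ \emph{left} if all words of~$U_i$ are suffixes of powers of~$x_i$, and
\emph{right} if all words of~$V_i$ are prefixes of powers of~$x_i$. Both
conditions are inclusions of regular languages and hence decidable. If some
index~$i$ is neither left nor right, then we obtain~(a) with $x=x_i$ and suitable
$u\in U_i$ and $v\in V_i$.

Otherwise, let $i$ be the largest left index, or $i=0$ if there is none. If
$i<k$, then $i+1$ is right. Set $x_0=x_{k+1}=\epsilon$. In every word of the
term, the part before~$u_i$ is a suffix of a power of~$x_i$, and the part
after~$u_i$ is a prefix of a power of~$x_{i+1}$. Moreover, all words of
$x_i^*u_ix_{i+1}^*$ are factors of words of the term. We put
$(x_i,u_i,x_{i+1})$ into~$Z$. If no term yields~(a), we arrive at~(b).

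For a fixed triple, $pzq$ is a factor of $p'zq'$ whenever $|p|\leq|p'|$ and
$|q|\leq|q'|$. Every infinite subset of~$\mathbb{N}^2$ contains two elements that
are comparable componentwise, and $Z$~is finite. Hence the last claim follows.
\end{proof}

Let $\Gamma$ be a nonempty finite alphabet. A \emph{frame} over~$\Gamma$ consists
of two nonempty words $s,e\in\Sigma^*$ and a morphism $h\colon\Gamma^*\to\Sigma^*$
with the following properties, where we write $[w]=s\,h(w)\,e$.
\begin{enumerate}
\item[(F1)] The $|\Gamma|+1$ words $h(\gamma)$, $\gamma\in\Gamma$, and~$e$ are
distinct, and none of them is a prefix of another.
\item[(F2)] For each $w\in\Gamma^*$, the word~$s$ occurs in~$[w]$ only as a
prefix.
\end{enumerate}
We call $s$ the \emph{marker}. The frame \emph{lies in} a language~$K$ if
$[w]\in K$ for all $w\in\Gamma^*$. It is \emph{uniform} if, for each
$\gamma\in\Gamma$, the words $s$ and $s\,h(\gamma)$ induce the same partial map
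on the states of~$\B$. In this case, all words $s\,h(w)$ induce the same map.

By~(F1), $[w]$ is a prefix of~$[w']$ only if $w=w'$. Together with~(F2), this
shows that the words~$[w]$ form an infinite antichain.

\begin{lemma}\label{lem:frames}
Let $K\subseteq\Sigma^*$ be regular.
\begin{enumerate}
\item If $K$ has exponential growth, then a uniform frame over $\{0,1\}$ lies
in~$K$.
\item Assume that $ux^*v\subseteq K$, where $x\neq\epsilon$, $u$~is not a suffix
of a power of~$x$, and $v$~is not a prefix of a power of~$x$. Then a uniform
frame over $\{0\}$ lies in~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, $\ell$ will be the length of~$x$. We call a position~$i$ of a word
$t=t_1t_2\cdots$ a \emph{break} if $i+\ell\leq|t|$ and $t_i\neq t_{i+\ell}$. An
occurrence \emph{at shift}~$d$ is one that starts at position $d+1$.

To prove~1., let $u\{x,y\}^*v\subseteq K$ with $x\neq y$ and $|x|=|y|$. For
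large~$m$, two distinct words in $\{x,y\}^m$ induce the same partial map on~$\B$,
and some power of this map is idempotent. After replacing $x$ and~$y$ by the
corresponding powers of these two words, we may assume that $x$ and~$y$ induce
the same idempotent map. Let $\ell=|x|$ and $N=|v|+7$, and set
\[s=ux^Ny,\qquad h(0)=xy,\qquad h(1)=yx,\qquad e=xxyv.\]
Property~(F1), uniformity and $[w]\in K$ are immediate.

If (F2) fails, then $x^Ny$ occurs in $t=x^Ny\,h(w)\,e$ at some shift $d>0$.
Let $\beta$ be the first break of~$x^Ny$, so that $\beta>(N-1)\ell$. Then
$\beta$~is a break of~$t$, whereas $d+1,\dots,d+\beta-1$ are not. Hence
$d\geq\beta$, and $x^N$ is a factor of $xy\,h(w)\,xxy\,v$. This word is a sequence
of blocks $xy$, $yx$ and $xxy$, followed by~$v$. Each block has a break and
$x^N$~has none, so the occurrence of~$x^N$ contains no complete block. Its length
is therefore at most $3\ell+\max\{3\ell,|v|\}<N\ell$, a contradiction.

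To prove~2., replace $x$ by a power of~$x$ that induces an idempotent map; this
does not affect the hypotheses. Write $v=x^je$ with $j$~maximal. Then $x$~is not
a prefix of~$e$. Neither is $e$ a prefix of~$x$, since $v$~is not a prefix
of~$x^{j+1}$. Let $\ell=|x|$ and $N=|v|+1$, and set $s=ux^N$ and $h(0)=x$.
Property~(F1) and uniformity hold, and $[0^i]=ux^{N+i-j}v\in K$.

Since $u$ is not a suffix of a power of~$x$, the word $ux$ has a break. All words
$ux^m$ with $m\geq1$ have the same breaks, and these lie within~$u$. Let $\beta$
be the last one. If (F2) fails, then $s$~occurs at some shift $d>0$ in a word
$t=ux^me$ with $m\geq N$, and so $d+\beta$ is a break of~$t$. Comparing lengths
gives $d\leq(m-N)\ell+|e|$, and thus
\[d+\beta+\ell\leq|u|+(m-N+1)\ell+|e|\leq|u|+m\ell.\]
Hence $d+\beta$ is a break of $ux^m$, contrary to the choice of~$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: types and upper bounds]
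By Lemma~\ref{lem:frames}, $T$~contains an infinite antichain if it has
exponential growth, and also in case~(a) of Lemma~\ref{lem:structure}. Hence the
three types are mutually exclusive. Type~II corresponds to case~(a) and type~I to
case~(b), so the type can be computed.

Let $\A$ have $n$~states. Membership in PSPACE~\cite{Fernau19} follows by
guessing a word~$w$ letter by letter while storing $Q\cdot w$ and the current
state of~$\B$. For the other bounds, we use Lemma~\ref{lem:transient}: $\A$~has a
reset word in~$L$ if and only if it has one in~$T$ or in one of the sets~$X_C$.

For the sets~$X_C$, we argue as in \cite{Cerny64} and~\cite{Fernau19}. Since
$X_C$ is closed under concatenation, it contains a reset word if and only if for
all $p,q\in Q$ there is some $w\in X_C$ with $p\cdot w=q\cdot w$. For each pair,
this asks for a path from $(p,q,q_C)$ to some $(r,r,q_C)$ in the product of $\A$,
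$\A$ and~$\B$. Going through all pairs in turn gives a test in~NL.

Let $L$ be of type~II. To find a reset word in~$T$, we guess a term of~$T$ and an
exponent for each of its stars. Since there are only $n^n$ maps on~$Q$, exponents
below~$n^n$ suffice. They have polynomially many bits, and the map induced by the
resulting word can be computed by repeated squaring
(cf.~\cite{HoffmannNP}). Hence the problem is in~NP.

Let $L$ be of type~I, and take~$Z$ from Lemma~\ref{lem:structure}. If $T$
contains a reset word, then $x^mzy^m$ is a reset word for some $(x,z,y)\in Z$ and
some $m\geq n$. The chain $Q\supseteq Q\cdot x\supseteq Q\cdot x^2\supseteq\cdots$
is stationary after fewer than $n$~steps, so $Q\cdot x^m=Q\cdot x^n$. For the
same reason, $y$~permutes the set $Q\cdot y^n$, which contains $Q\cdot x^nzy^n$.
It follows that $x^nzy^n$ is already a reset word. As all words $x^nzy^n$ belong
to $\Fac(L)$, it suffices to test these words and the sets~$X_C$. The former can
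be done in logarithmic space, so the problem is in~NL. If $L$ has polynomial
growth, then each $X_C$ is of the form~$x^*$, and it contains a reset word if and
only if $x^n$ is one. In this case, the whole test runs in logarithmic space.
\end{proof}

We now turn to the lower bounds. Given a frame, an \emph{attempt} in a word~$t$
is an occurrence in~$t$ of a word of the form~$[w]$. Distinct attempts start at
distinct positions, but they may overlap. The next lemma is analogous to the length
bound of~\cite{OlschewskiUmmels10}.

\begin{lemma}\label{lem:once}
If a uniform frame over~$\Gamma$ lies in~$T$, then there is a frame
over~$\Gamma$ that lies in $\Fac(L)$ and for which no word of~$L$ contains more
than one attempt.
\end{lemma}

\begin{proof}
Let $(s,h,e)$ be the given frame, and let $a_1<a_2<\cdots$ be the starting
positions of the attempts in some word. By~(F2), an attempt does not contain the
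marker of a later attempt. Hence:
\begin{quote}
$(*)$ For $i<j$, the $i$th attempt ends before position $a_j+|s|-1$, which is the
last position of the marker of the $j$th attempt.
\end{quote}
Since $a_{i+|s|}\geq a_{i+1}+|s|-1$, the $i$th attempt ends before attempt number
$i+|s|$ begins. All attempts are occurrences of transient words, so by
Lemma~\ref{lem:transient} a word of~$L$ contains at most $\kappa|s|$ of them.

Choose $t\in L$ with the largest possible number~$k$ of attempts. We have
$k\geq1$, since $[\epsilon]\in\Fac(L)$. Write $t=\alpha\,s\,h(w_0)\,e\,\omega$,
where the last attempt is displayed, and set $s'=\alpha s$. We claim that
$(s',h,e)$ is as required.

An occurrence of~$s'$ at a positive shift in $s'h(w)e$ would give an occurrence
of~$s$ at a positive shift in $s\,h(w)\,e$, so (F2) holds. By uniformity,
$s'h(w)e\,\omega\in L$ for all $w\in\Gamma^*$, so the new frame lies in
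$\Fac(L)$.

By~$(*)$, the first $k-1$ attempts of~$t$ lie within~$s'$. Thus every word
$s'h(w)e$ contains $k$~attempts of the old frame, all at shifts at
most~$|\alpha|$, and one of them at shift~$|\alpha|$. Suppose that a word of~$L$
contains attempts of the new frame at shifts $d<d'$. Then it contains
$k$~attempts of the old frame at shifts at most $d+|\alpha|$ and another one at
shift $d'+|\alpha|$. This contradicts the choice of~$k$.
\end{proof}

A \emph{gadget system} is a DFA $\M=\langle R,\Gamma,\mu\rangle$ with a set
$F\subseteq R$ of final states and a partition of~$R$ into \emph{gadgets}, each
of which has one start state. We require that each letter $\gamma\in\Gamma$
permutes the gadgets: there is a permutation~$\pi$ of the gadgets such that
$\mu(r,\gamma)\in\pi(D)$ for each gadget~$D$ and each $r\in D$. The system
\emph{accepts} a word if this word takes every start state into~$F$. For
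instance, a disjoint union of ordinary deterministic automata is a gadget system
that accepts the intersection of their languages. We shall need nontrivial
permutations only in Section~\ref{sec:search}.

\begin{lemma}\label{lem:reduction}
Fix a frame over~$\Gamma$. From a gadget system~$\M$ over~$\Gamma$ with
$m$~states, one can compute in logarithmic space a DFA~$\A_\M$ over~$\Sigma$ that
has $O(m)$ states, a sink, and the following properties.
\begin{enumerate}
\item If $\M$ accepts~$w$, then $[w]$ is a reset word for~$\A_\M$.
\item Let $t$ be a reset word for~$\A_\M$. If $t$~contains at most one attempt,
or if $\M$ has only one gadget, then $t$~has a factor~$[w]$ such that $\M$
accepts~$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of all proper prefixes of the words $h(\gamma)$ and~$e$. The
states of~$\A_\M$ are a sink~$\bot$ and all triples $(r,p,z)$ with $r\in R$,
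$p\in\Pi\cup\{\idle\}$ and $z\in\Sigma^*$, $|z|<|s|$. The component~$p$ is used
for decoding, and $z$~stores the most recent letters. For a letter $a\in\Sigma$,
let $z'$ be the longest suffix of~$za$ that is shorter than~$s$. The successor of
$(r,p,z)$ under~$a$ is given by the first applicable rule:
\begin{enumerate}
\item[(R1)] if $za=s$, it is $(r_0,\epsilon,z')$, where $r_0$ is the start state
of the gadget containing~$r$;
\item[(R2)] if $p=\idle$, it is $(r,\idle,z')$;
\item[(R3)] if $pa=h(\gamma)$, it is $(\mu(r,\gamma),\epsilon,z')$;
\item[(R4)] if $pa=e$, it is $\bot$ in case $r\in F$, and $(r,\idle,z')$
otherwise;
\item[(R5)] if $pa\in\Pi$, it is $(r,pa,z')$;
\item[(R6)] in all other cases, it is $(r,\idle,z')$.
\end{enumerate}
By~(F1), the conditions of (R3), (R4) and~(R5) exclude each other. Since the
frame is fixed, the bounds on size and space are clear.

To prove~1., read $[w]$ from any state, and assume that the sink is not reached
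while $s$~is read. After $|s|-1$ letters, the third component consists of exactly
these letters. Hence (R1) applies to the last letter of~$s$, and we reach a state
$(r_0,\epsilon,z)$ in which $r_0$ is a start state. By~(F2), rule~(R1) does not
apply again. While $h(w)$ is read, (R3) and~(R5) take the first component to
$r_0\cdot w\in F$. Then $e$ leads to~$\bot$ by (R5) and~(R4).

To prove~2., note that $t$ takes all states to~$\bot$. Place a token on
$(r_0,\idle,\epsilon)$ for each start state~$r_0$, and move the tokens along~$t$.
All tokens outside the sink agree in their second and third components, so they
use the same rule in each step. Their third component is always a suffix of the
word read so far, so (R1) is applied only at the end of an occurrence of~$s$
in~$t$. If (R4) is applied, then only (R3) and~(R5) have been applied since the
most recent application of~(R1). Therefore, (R4) is applied only at the end of an
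attempt~$[w]$. At this moment, a token that was at the start state~$r_0$ after
the marker of this attempt has first component $r_0\cdot w$. It enters the sink
if and only if $r_0\cdot w\in F$, and there is no other way into the sink.

If $\M$ has only one gadget, then the attempt at whose end the single token
enters the sink is as required. Now assume that $t$ contains at most one attempt.
Then (R4) is applied exactly once, at the end of an attempt~$[w]$, and all tokens
enter the sink in this step. Before this step, there is exactly one token in each
gadget, since (R3) permutes the gadgets and the other rules preserve them. After
the marker of~$[w]$, the tokens thus occupy all start states. Hence $\M$
accepts~$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: lower bounds]
Let $L$ be of type II or~III. Lemmas \ref{lem:structure} and~\ref{lem:frames}
give a uniform frame in~$T$, over $\Gamma=\{0\}$ for type~II and over
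$\Gamma=\{0,1\}$ for type~III. We apply Lemma~\ref{lem:reduction} to the frame
obtained from it by Lemma~\ref{lem:once}. For every gadget system~$\M$
over~$\Gamma$, we get:
\begin{enumerate}
\item[(i)] If $\M$ accepts some word, then $\A_\M$ has a reset word in $\Fac(L)$
and hence in~$L$.
\item[(ii)] Every reset word for~$\A_\M$ in~$L$ has a factor~$[w]$ such that
$\M$ accepts~$w$.
\end{enumerate}
It thus suffices to show that it is hard to decide whether $\M$ accepts some
word.

For type~III, we use Kozen's theorem~\cite{Kozen77} that it is PSPACE-complete to
decide whether a list of deterministic automata over $\{0,1\}$ accepts a common
word. Here $\M$ is the disjoint union of these automata. (Rystsov~\cite{Rystsov83}
used the same problem for synchronising a subset of states.)

For type~II, we use the encoding of assignments by residues due to Stockmeyer and
Meyer~\cite{StockmeyerMeyer73}. Let $\phi$ be a formula in 3CNF over the
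variables $Y_1,\dots,Y_k$, and let $p_1,\dots,p_k$ be the first $k$~primes. A
number~$j$ represents the assignment in which $Y_i$ is true if and only if $p_i$
divides~$j$. By the Chinese Remainder Theorem, every assignment is represented.
For each clause, let $P$ be the product of the at most three primes that belong
to its variables. The gadget of the clause has the states $0,\dots,P-1$ and the
start state~$0$, and the only letter adds~$1$ modulo~$P$. A state is final if the
assignment it represents satisfies the clause. The resulting system can be
computed in logarithmic space, and it accepts~$0^j$ if and only if $j$~represents
a satisfying assignment for~$\phi$.

Finally, let $L$ have exponential growth. By Lemma~\ref{lem:frames}, a frame over
$\{0,1\}$ lies in~$L$. If $\M$ consists of a single gadget, then by
Lemma~\ref{lem:reduction} the automaton~$\A_\M$ has a reset word in~$L$ if and
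only if $\M$ accepts some word. Nonemptiness of a single deterministic automaton
over $\{0,1\}$ is NL-complete~\cite{Jones75}, so \LRW{} is NL-hard.
\end{proof}

The boundary between \textsc{Logspace} and NL within type~I is the same as the
one found by Rubtsov~\cite{Rubtsov15} for the problem of deciding whether a given
deterministic automaton accepts a word of a fixed regular language.

\section{Search Problems}\label{sec:search}

We next consider the task of producing a reset word in~$L$. Its difficulty
depends first of all on the length of the output. For a DFA that has a reset word
in~$L$, take the length of a shortest such word, and let $\rt_L(n)$ be the
maximum of these lengths over all DFAs with at most $n$~states. The following
theorem separates the three types without any assumption from complexity theory.
The constants in it depend on~$L$.

\begin{theorem}\label{thm:length}
\leavevmode
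\begin{enumerate}
\item If $L$ is of type~I, then $\rt_L(n)=O(n^3)$, and a reset word in~$L$ of
length $O(n^3)$ can be computed in polynomial time whenever $L$ contains a reset
word.
\item If $L$ is of type~II, then $\rt_L(n)=2^{\Theta(\sqrt{n\log n})}$.
\item If $L$ is of type~III, then $\rt_L(n)=2^{\Theta(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the upper bounds. A word of $\Fac(L)$ can be extended to a word
of~$L$ by adding fewer than $2\kappa$ letters, so it suffices to find a reset
word in $\Fac(L)$. If some $X_C$ contains a reset word, then we build one by
repeatedly merging two states of the current image. There are at most $n-1$
rounds, and in each round breadth-first search in the product of $\A$, $\A$
and~$\B$ finds a word of~$X_C$ of length at most $\kappa n^2$. For type~I, the
only other candidates are the words $x^nzy^n$, which have length $O(n)$. This
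proves~1.

Let $g(n)$ be the largest order of a permutation of $n$~points.
Landau~\cite{Landau03} proved that $\ln g(n)\sim\sqrt{n\ln n}$. A word~$x$
permutes $Q\cdot x^n$, so every power of~$x$ induces the same map as a power with
exponent below $n+g(n)$. Hence, if a term of~$T$ contains a reset word, it
contains one of length $O(n+g(n))$. This gives the upper bound in~2. The upper
bound in~3.\ holds because a shortest reset word in~$L$ does not repeat a pair
consisting of the current image of~$Q$ and the current state of~$\B$.

For the lower bounds, we use (i) and~(ii) from the proof of
Theorem~\ref{thm:main}. The automaton~$\A_\M$ is larger than~$\M$ only by a
constant factor, and $[w]$ is at least as long as~$w$. It thus suffices to give
gadget systems with $O(m)$ states whose shortest accepted words have length at
least $g(m)-1$ over $\{0\}$, and at least $2^m$ over $\{0,1\}$.

Over $\{0\}$, let the letter act as a permutation of $m$~points of order~$g(m)$.
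Each cycle is a gadget with an arbitrary start state, whose predecessor is the
only final state of the gadget. The system accepts~$0^j$ if and only if $g(m)$
divides $j+1$.

Over $\{0,1\}$, we let a binary counter rotate through gadgets
$D_0,\dots,D_{m-1}$, where $m\geq2$. (Exponential bounds over two letters are
also known for the related problem of synchronising a subset~\cite{Vorel16}.) The
gadget~$D_i$ consists of a state $(i,\dead)$ and all states $(i,d,c,f)$ with
$d,c,f\in\{0,1\}$. Here $d$~is a digit, $c$~is a carry, and $f$~marks the most
significant digit. A letter $\gamma\in\{0,1\}$ takes $(i,\dead)$ to
$((i-1)\bmod m,\dead)$, and it acts on the other states by
\[
(i,d,c,f)\mapsto
\begin{cases}
(m-1,\;d\oplus\gamma,\;(d\wedge\gamma)\vee f,\;f) & \text{if $i=0$,}\\
(m-2,\dead) & \text{if $i=m-1$ and $\gamma\neq c$,}\\
(i-1,d,c,f) & \text{otherwise.}
\end{cases}
\]
Each letter shifts the gadgets cyclically. The start states are $(i,0,0,0)$ for
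$i<m-1$ and $(m-1,0,1,1)$. The final states are those of the form $(i,1,c,f)$.

Place a token on each start state, and regard the token that starts in~$D_i$ as
the holder of digit~$i$ of the counter. In step $j=0,1,\dots$, token $j\bmod m$
is in~$D_0$. It adds the current letter to its digit and stores the resulting
carry, except that token $m-1$ always stores~$1$. At the same time, token
$(j-1)\bmod m$ is in~$D_{m-1}$, and it dies unless the current letter equals its
stored carry. Hence there is exactly one word of each length along which no token
dies, and along this word each round of $m$~steps increments the counter by one.
After $2^m-1$ rounds, all digits are~$1$, so the system accepts some word. On the
other hand, digit $m-1$ remains~$0$ until the end of round number~$2^{m-1}$.
Every accepted word therefore has length at least $m2^{m-1}\geq2^m$.
\end{proof}

In particular, a reset word in~$L$ can be written down in polynomial time if and
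only if $L$ is of type~I. For type~II, there is still a short description that
can be checked in polynomial time: either a word of length $O(n^3)$, or a term
of~$T$ with its exponents in binary.

\section{Conclusion}

We have determined, for every regular language~$L$, the complexity of deciding
whether an automaton has a reset word in~$L$. We have also found the constraints
for which such a word can always be chosen of polynomial length, and the order of
growth for all others. Table~\ref{tab:summary} collects the results. The
recurrent factors of~$L$ never make the problem harder than NL; all further
hardness comes from the transient ones.

Our reductions produce automata with a sink, and we do not know whether the same
classification holds for strongly connected input automata. It also remains to
classify the constrained versions of the problems about \emph{shortest} reset
words that were studied in~\cite{OlschewskiUmmels10}.

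\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
Type & Transient factors of $L$ & \LRW & $\rt_L(n)$\\
\hline
I & no infinite antichain & in NL & $O(n^3)$\\
II & polynomial growth, infinite antichain & NP-complete &
$2^{\Theta(\sqrt{n\log n})}$\\
III & exponential growth & PSPACE-complete & $2^{\Theta(n)}$\\
\hline
\end{tabular}
\caption{\label{tab:summary}The three types of regular constraints}
\end{table}

\begin{thebibliography}{99}

\bibitem{ALM17}
A.~Atminas, V.~Lozin, and M.~Moshkov.
WQO is decidable for factorial languages.
\emph{Information and Computation}, 256:321--333, 2017.

\bibitem{Cerny64}
J.~\Cerny.
Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi.
\emph{Matematicko-fyzik\'alny \v{C}asopis}, 14(3):208--216, 1964.

\bibitem{Eppstein90}
D.~Eppstein.
Reset sequences for monotonic automata.
\emph{SIAM Journal on Computing}, 19(3):500--510, 1990.

\bibitem{Fernau19}
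H.~Fernau, V.~V. Gusev, S.~Hoffmann, M.~Holzer, M.~V. Volkov, and P.~Wolf.
Computational complexity of synchronization under regular constraints.
In \emph{MFCS 2019}, volume 138 of \emph{LIPIcs}, pages 63:1--63:14, 2019.

\bibitem{Gusev12}
V.~V. Gusev.
Synchronizing automata of bounded rank.
In \emph{CIAA 2012}, volume 7381 of \emph{LNCS}. Springer, 2012.

\bibitem{HoffmannComm}
S.~Hoffmann.
Computational complexity of synchronization under regular commutative
constraints. arXiv:2005.04042, 2020.

\bibitem{HoffmannIdeal}
S.~Hoffmann.
Ideal separation and general theorems for constrained synchronization and their
application to small constraint automata. arXiv:2005.05907, 2020.

\bibitem{HoffmannNP}
S.~Hoffmann.
On a class of constrained synchronization problems in NP.
arXiv:2006.01903, 2020.

\bibitem{HoffmannSparse}
S.~Hoffmann.
Computational complexity of synchronization under sparse regular constraints.
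arXiv:2108.00081, 2021.

\bibitem{Jones75}
N.~D. Jones.
Space-bounded reducibility among combinatorial problems.
\emph{Journal of Computer and System Sciences}, 11(1):68--85, 1975.

\bibitem{Kozen77}
D.~Kozen.
Lower bounds for natural proof systems.
In \emph{FOCS 1977}, pages 254--266, 1977.

\bibitem{Landau03}
E.~Landau.
\"Uber die Maximalordnung der Permutationen gegebenen Grades.
\emph{Archiv der Mathematik und Physik}, 5:92--103, 1903.

\bibitem{LLS25}
N.~Lhote, A.~Lopez, and L.~Sch\"utze.
Well-quasi-orderings on word languages. Preprint, 2025.

\bibitem{OlschewskiUmmels10}
J.~Olschewski and M.~Ummels.
The complexity of finding reset words in finite automata.
arXiv:1004.3246, 2010.

\bibitem{Rubtsov15}
A.~A. Rubtsov.
Regular realizability problems and regular languages.
arXiv:1503.05879, 2015.

\bibitem{Rystsov83}
I.~K. Rystsov.
Polynomial complete problems in automata theory.
\emph{Information Processing Letters}, 16(3):147--151, 1983.

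\bibitem{StockmeyerMeyer73}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In \emph{STOC 1973}, pages 1--9, 1973.

\bibitem{SYZS92}
A.~Szilard, S.~Yu, K.~Zhang, and J.~Shallit.
Characterizing regular languages with polynomial densities.
In \emph{MFCS 1992}, volume 629 of \emph{LNCS}, pages 494--503. Springer, 1992.

\bibitem{Szykula26}
M.~Szyku{\l}a.
Synchronizing automata: open problems.
\emph{EPTCS}, 451:33--47, 2026. arXiv:2608.24245.

\bibitem{Vorel16}
V.~Vorel.
Subset synchronization and careful synchronization of binary finite automata.
\emph{International Journal of Foundations of Computer Science}, 27(5), 2016.

\end{thebibliography}

\end{document}
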